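\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\title[Bethe ansatz for quantum many-body problems]{An elementary proof of
the Bethe ansatz for quantum many-body problems with delta function
interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Emsiz, Opdam and Stokman used the trigonometric Cherednik algebra to obtain
the Bethe eigenfunctions and the Bethe ansatz equations of the delta function
Hamiltonian attached to any root system and any module over its extended
affine Weyl group. We prove these results in full generality without the
algebra. The braid relations of the integral-reflection operators follow from
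Taylor's theorem at one point. Their leading terms give the Yang-Baxter
equations, and the Bethe ansatz equations become an instance of Frobenius
reciprocity.
\end{abstract}

\maketitle

\section{Introduction}

A root system $R$, a multiplicity function $k$ and a module $M$ over the
extended affine Weyl group determine a quantum Hamiltonian $\mathcal{H}_k^M$
with delta function potentials on the affine root hyperplanes. Emsiz, Opdam
and Stokman \cite{EOS2} constructed its Bethe eigenfunctions and characterized
the invariant ones by Bethe ansatz equations. In this paper we give a short
direct proof of both results.

The subject begins with the work of Lieb and Liniger \cite{LL} on the Bose
gas, and with that of McGuire \cite{McG} and Yang \cite{Y} on particles of
other symmetry types. Root systems were brought in by Gaudin \cite{Ga} and by
Gutkin and Sutherland \cite{GS,G}, and degenerate Hecke algebras in
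\cite{HO,EOS1}.

We first describe the results for $n$ spin-particles on the circle. Let $\rho$
be a representation of $S_n\ltimes\mathbb{Z}^n$ on $M$, and let $s_{i,j;l}$ be
the reflection of $\mathbb{R}^n$ in the hyperplane $x_i-x_j+l=0$. In the
normalization of \cite[\S 4]{EOS2},
\[
\mathcal{H}_k^M=-\Delta-2k\sum_{i<j}\sum_{l\in\mathbb{Z}}
\delta(x_i-x_j+l)\rho(s_{i,j;l}).
\]
The hyperplanes cut $\mathbb{R}^n$ into chambers, one of which is
$C_+=\{x_1>\cdots>x_n>x_1-1\}$.

\begin{thm}\cite{EOS2}\label{introthm}
Let $\lambda\in\mathbb{C}^n$ have distinct coordinates, and let $m_w\in M$
\textup{(}$w\in S_n$\textup{)}.
\begin{enumerate}
\item[{\bf (i)}] Exactly one continuous weak solution $f$ of
$\mathcal{H}_k^Mf=-(\sum_j\lambda_j^2)f$ agrees with $\sum_w m_we^{w\lambda}$
on $C_+$. On every chamber it is a combination of the $e^{w\lambda}$ with
coefficients in $M$.
\item[{\bf (ii)}] Suppose also that $\lambda_i-\lambda_j\neq k$ for $i\neq j$.
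Then $f(wx)=\rho(w)f(x)$ for all $w\in S_n\ltimes\mathbb{Z}^n$ and all $x$ if
and only if
\[
m_w=\rho(J_w^k(\lambda))m_1\quad(w\in S_n),\qquad
\rho(J_y^k(\lambda))m_1=e^{\lambda(y)}m_1\quad(y\in\mathbb{Z}^n).
\]
\end{enumerate}
\end{thm}

Here $J_w^k(\lambda)$ is built from Yang's factors $(zs+k)/(z-k)$, with $s$ a
simple reflection, along a word for $w$ (see Proposition \ref{cocycle}). For
arbitrary root systems the two parts are \cite[Thm.~5.2]{EOS2} and
\cite[Thm.~5.10]{EOS2}. We prove them as Theorems \ref{spectral} and
\ref{BAEthm}.

The difficulty in both is consistency. The continuation of $f$ to a distant
chamber must not depend on the route, and $J_w^k(\lambda)$ must not depend on
the word. The first requirement amounts to the braid relations for certain
integral-reflection operators $Q_a$. In \cite{EOS2} these rest on the
Poincar\'e-Birkhoff-Witt theorem for the trigonometric Cherednik algebra, which
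is proved with Dunkl-Cherednik operators. One dualizes an induced module,
identifies the adjoints of the divided differences, and conjugates by
translations to reach the affine simple reflection. The second requirement is
quoted from Cherednik's theory of intertwiners in a localization of the algebra
(see \cite{C}). Later work on lattice analogues \cite{DE,DEZ1} also proceeds by
duality from a Hecke algebra module.

We replace all of this by three observations.
\begin{enumerate}
\item[{\bf (i)}] Let $Z$ be the difference of the two sides of a braid
relation for the $Q_a$. The image of $Z$ is closed under differentiation, and
it consists of analytic functions with a common zero. Hence $Z=0$.
\item[{\bf (ii)}] On plane waves, the leading term of this braid relation is
the braid relation for Yang's factors.
\item[{\bf (iii)}] The normalized leading terms form a representation with
the same invariants as the $Q_a$. It is induced from the translation lattice,
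so its invariants can be read off.
\end{enumerate}
The proofs occupy Sections \ref{IR} and \ref{Spec}. They use only textbook
facts on reflection groups, Green's formula and Weyl's lemma. No root system
and no simple reflection needs separate treatment. Section \ref{Cher}, which is
not needed for the proofs, recovers the two representations of the Cherednik
algebra from \cite{EOS2} as consequences.

Several ingredients are borrowed. The operators $Q_a$, the fact that they
satisfy the braid relations, and the propagation formula \eqref{T} go back to
\cite{GS,G} for trivial $M$, and are due to \cite{EOS2} in general. The use of
Green's formula and of unique continuation in Theorem \ref{spectral} follows
\cite{G,EOS1,EOS2}. Formula \eqref{word} is a standard Hecke algebra
computation, cf.\ \cite[Prop.~1.1]{O}. Commuting a relation past the polynomial
generators and comparing leading terms of intertwiners are also familiar
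devices in that theory, cf.\ \cite{L,O}. Observation {\bf (i)} resembles
\cite[Lem.~3.5]{EOS2}, with the roles of the group and the derivatives
exchanged. A reduction of affine braid relations to point stabilizers occurs in
\cite{DEZ2}, where the finite case is then taken from Hecke algebra theory. Our
contribution is the direct argument {\bf (i--iii)}.

\section{Notations}

\subsection{Root systems}
The data are those of \cite{EOS2}. Let $V$ be a Euclidean space and
$R\subset V^*$ a reduced crystallographic root system, irreducible in its span,
with Weyl group $W$, basis $F$ and highest root $\theta$. Let $Y\subset V$ be a
full lattice which contains the co-roots and on which the roots are integral.
The group $W^a=W\ltimes Y$ acts on $V$, with $y\in Y$ acting by
$t_y:x\mapsto x+y$. It permutes the affine roots $R^a=R+\mathbb{Z}$ by
$wa=a\circ w^{-1}$.

We write $Da\in R$ and $Dw\in W$ for the linear parts of $a\in R^a$ and
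$w\in W^a$, and $a^\vee$ for the co-root of $Da$. Thus $Da(a^\vee)=2$, and
$s_a(x)=x-a(x)a^\vee$ is the reflection in $V_a=a^{-1}(0)$. The chambers are
the components of $V\setminus\bigcup_aV_a$. Put $F^a=F\cup\{1-\theta\}$. Let
$C_+$ be the chamber on which all $a\in F^a$ are positive, and let $\Omega$ be
its stabilizer in $W^a$. We write $b>0$ if $b\in R^a$ is positive on $C_+$.

We use the following standard facts, see \cite[Ch.~1, 4, 5]{Hu}.
\begin{enumerate}
\item[{\bf (a)}] $W^a$ is transitive on the chambers and $\Omega$ permutes
$F^a$. The group $W^a$ is generated by its subgroup $\Omega$ and the $s_a$
($a\in F^a$), with defining relations $\omega s_a\omega^{-1}=s_{\omega a}$
($\omega\in\Omega$), $s_a^2=1$, and the braid relations
\begin{equation}\label{braid}
s_as_{a'}s_a\cdots=s_{a'}s_as_{a'}\cdots\qquad(r\text{ factors on each side})
\end{equation}
whenever $a\neq a'$ and $s_as_{a'}$ has finite order $r$.
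\item[{\bf (b)}] For a word $w=s_{a_1}\cdots s_{a_r}$ ($a_j\in F^a$) put
$b_j=s_{a_1}\cdots s_{a_{j-1}}a_j$. Deleting the $j$th letter leaves a word for
$s_{b_j}w$. If the word is reduced, the $b_j$ are the roots $b>0$ with
$w^{-1}b<0$, each listed once.
\item[{\bf (c)}] The two sides of \eqref{braid} are reduced words. Every other
element of the dihedral group $\langle s_a,s_{a'}\rangle$ is given by exactly
one alternating word of length less than $r$. This group fixes a point of
$V_a\cap V_{a'}$, so $D$ is injective on it.
\item[{\bf (d)}] If $\lambda\in V_{\mathbb{C}}^*$ vanishes on no co-root, then
its stabilizer in $W$ is trivial.
\end{enumerate}

\subsection{The quantum Hamiltonian}
Fix a $W^a$-invariant function $k:R^a\to\mathbb{C}$; in particular
$k_{-a}=k_a$. Fix a representation $\rho$ of $W^a$ on a complex vector space
$M$ of any dimension. We let $W^a$ act on $M$-valued functions by
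\[
(wf)(x)=\rho(w)f(w^{-1}x).
\]
Put $\mathcal{A}=C^\omega(V)\otimes M$, where $C^\omega(V)$ denotes the complex
valued real analytic functions on $V$. We write $\partial_v$ for the derivative
along $v\in V$, and $p(\partial)$ for the differential operator given by
$p\in S(V_{\mathbb{C}})$.

Let $C(V;M)$ consist of the continuous functions which locally take values in
a finite dimensional subspace of $M$. For $f\in C(V;M)$ and
$\kappa\in\mathbb{C}$, the weak equation $\mathcal{H}_k^Mf=-\kappa f$ means
\begin{equation}\label{weak}
\int_Vf\,(\Delta\phi-\kappa\phi)=-\sum_{b\in R^a}\frac{k_b}{\|b^\vee\|}
\int_{V_b}\rho(s_b)f\,\phi\qquad\forall\,\phi\in C_c^\infty(V),
\end{equation}
with respect to the Euclidean measures.

\section{Integral-reflection operators}\label{IR}

\subsection{The cross relations}
For $a\in R^a$ define operators on $\mathcal{A}$ by
\[
(I_ag)(x)=\int_0^{a(x)}g(x-ta^\vee)\,dt,\qquad Q_a=s_a-k_aI_a.
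\]
The definition shows that $wQ_aw^{-1}=Q_{wa}$ for $w\in W^a$.

\begin{lem}\label{onewall}
Let $a\in R^a$.
\begin{enumerate}
\item[{\bf (i)}] $(Q_ag)(x)=\rho(s_a)g(x)$ for $g\in\mathcal{A}$ and
$x\in V_a$.
\item[{\bf (ii)}] $\partial_vQ_a=Q_a\partial_{s_{Da}v}-k_aDa(v)$ for $v\in V$.
\item[{\bf (iii)}] $Q_a$ commutes with $p(\partial)$ for
$p\in S(V_{\mathbb{C}})^W$, in particular with $\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
{\bf (i)} The integral vanishes when $a(x)=0$.

{\bf (ii)} If $Da(v)=0$, then $\partial_v$ commutes with $s_a$ and $I_a$. By
linearity it remains to take $v=a^\vee$. Then $\partial_v$ anticommutes with
$s_a$, while
\[
(I_a\partial_vg)(x)=g(x)-g(s_ax),\qquad(\partial_vI_ag)(x)=g(x)+g(s_ax).
\]
Hence $\partial_vQ_a+Q_a\partial_v=-2k_a$.

{\bf (iii)} By {\bf (ii)}, $Q_a$ commutes with $\partial_{a^\vee}^2$ and with
the $\partial_v$ for which $Da(v)=0$. The operator $p(\partial)$ is a
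polynomial in these.
\end{proof}

\subsection{The braid relations}

\begin{prop}\label{rep}
There is a unique representation $Q$ of $W^a$ on $\mathcal{A}$ with
$Q(s_a)=Q_a$ for $a\in F^a$ and $Q(\omega)=\omega$ for $\omega\in\Omega$.
\end{prop}
\begin{proof}
We know that $\omega Q_a\omega^{-1}=Q_{\omega a}$. Each remaining relation in
{\bf (a)} equates two words for some $w\in W^a$, and the hyperplanes of their
letters have a common point $x_0$. Let $Z$ be the difference of the two
corresponding products of operators $Q_a$. By Lemma \ref{onewall}{\bf (i)},
\[
(Zg)(x_0)=\rho(w)g(x_0)-\rho(w)g(x_0)=0\qquad\forall\,g\in\mathcal{A}.
\]
It suffices to prove that
\begin{equation}\label{Z}
\partial_vZ=Z\partial_{(Dw)^{-1}v}\qquad\forall\,v\in V.
\end{equation}
Indeed, all derivatives of $Zg$ then lie in the image of $Z$, so they vanish at
$x_0$. Since $Zg$ is analytic, it is zero.

For any word $w=s_{a_1}\cdots s_{a_r}$, repeated use of Lemma
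\ref{onewall}{\bf (ii)} gives
\begin{equation}\label{word}
\partial_vQ_{a_1}\cdots Q_{a_r}=Q_{a_1}\cdots Q_{a_r}\partial_{(Dw)^{-1}v}
-\sum_{j=1}^rk_{b_j}Db_j(v)\,Q_{a_1}\cdots\widehat{Q_{a_j}}\cdots Q_{a_r},
\end{equation}
where the hat marks an omitted factor. So \eqref{Z} holds if the sum over $j$
is the same for both words.

For the relation $s_as_a=1$ the two terms of the sum cancel, because
$b_2=-b_1$. Hence $Q_a^2=1$.

For a braid relation, use $Q_a^2=Q_{a'}^2=1$ to shorten the product in the
$j$th term until it is alternating. It then corresponds to the unique
alternating word of length less than $r$ for $s_{b_j}w$. Thus the $j$th term is
determined by the root $b_j$. By {\bf (b)} both words give the same roots, and
hence the same sum.
\end{proof}

\subsection{The propagation transformation}
For $g\in\mathcal{A}$, let $Tg$ be the function on the union of the chambers
which is given on $C=w^{-1}C_+$ by
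\begin{equation}\label{T}
(Tg)_C=w^{-1}Q(w)g\in\mathcal{A}.
\end{equation}
This is well defined, since replacing $w$ by $\omega w$ ($\omega\in\Omega$)
does not change the right hand side. The map $T$ is injective, because $Tg$
agrees with the analytic function $g$ on $C_+$. Moreover
\begin{equation}\label{equivariant}
uTg=TQ(u)g\qquad\forall\,u\in W^a,
\end{equation}
as both sides equal $w^{-1}Q(wu)g$ on $w^{-1}C_+$.

\section{Spectral theory of the quantum Hamiltonian}\label{Spec}

\subsection{The spectral problem}
For $\lambda\in V_{\mathbb{C}}^*$ let $E(\lambda)$ be the space of
$h\in C^\omega(V)$ such that $p(\partial)h=p(\lambda)h$ for all
$p\in S(V_{\mathbb{C}})^W$. Its elements are eigenfunctions of $\Delta$.

\begin{thm}\label{spectral}
Let $g\in\mathcal{A}$ satisfy $\Delta g=\kappa g$. Then $Tg$ extends
continuously to $V$, and it is the only $f\in C(V;M)$ with
\[
\mathcal{H}_k^Mf=-\kappa f,\qquad f|_{C_+}=g|_{C_+}.
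\]
If $g\in E(\lambda)\otimes M$, then $(Tg)_C\in E(\lambda)\otimes M$ for every
chamber $C$.
\end{thm}
\begin{proof}
Put $f=Tg$. Lemma \ref{onewall}{\bf (iii)} gives the last assertion, and also
$\Delta f_C=\kappa f_C$ for all $C$.

A wall $L$ of $C=w^{-1}C_+$ lies in $V_b$, where $b=w^{-1}a$ for some
$a\in F^a$. The vector $b^\vee$ points into $C$, and the chamber on the other
side of $L$ is $s_bC=(s_aw)^{-1}C_+$. Thus $f_{s_bC}=s_bQ_bf_C$ by \eqref{T}.
By Lemma \ref{onewall}, the operator $s_bQ_b$ does not change values on $V_b$,
and $\partial_{b^\vee}s_bQ_b=s_bQ_b\partial_{b^\vee}+2k_bs_b$. Therefore
\begin{equation}\label{jump}
f_{s_bC}=f_C,\qquad
\partial_{b^\vee}f_{s_bC}=\partial_{b^\vee}f_C+2k_b\rho(s_b)f_C
\qquad\text{on }V_b.
\end{equation}
One can pass between any two chambers with a point $x$ in their closures by
crossing only walls through $x$. So the first identity shows that $f$ extends
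continuously. Green's formula on each chamber now gives
\[
\int_Vf\,(\Delta\phi-\kappa\phi)
=\sum_L\int_L\frac{\partial_{b^\vee}f_C-\partial_{b^\vee}f_{s_bC}}
{\|b^\vee\|}\,\phi
=-\sum_L\frac{2k_b}{\|b^\vee\|}\int_L\rho(s_b)f\,\phi,
\]
where each wall $L$ is counted once, with $C$ and $b$ as above. This is
\eqref{weak}, since each hyperplane belongs to two roots $\pm b$.

For uniqueness, let $h\in C(V;M)$ be a solution of \eqref{weak} which vanishes
on a chamber $C$. Let $L^\circ$ be the relative interior of the wall between
$C$ and an adjacent chamber $C'$. By continuity $h=0$ on $L^\circ$, so
\eqref{weak} says that $\Delta h=\kappa h$ weakly on the connected open set
$C\cup L^\circ\cup C'$. Hence $h$ is analytic there, by Weyl's lemma for the
weakly harmonic function $(x,t)\mapsto e^{t\sqrt{-\kappa}}h(x)$. Thus $h$
vanishes on $C'$ and, by repetition, everywhere.
\end{proof}

\begin{rema}
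This contains \cite[Thm.~5.2]{EOS2}, for every $\lambda$. There $f$ is assumed
to lie in $E(\lambda)\otimes M$ on each chamber. Here that property is a
conclusion.
\end{rema}

\subsection{The Bethe ansatz equations}
In this subsection $\lambda$ belongs to the $W$-invariant set
\[
C_k^{reg}=\{\lambda\in V_{\mathbb{C}}^*\mid
0\neq\lambda(b^\vee)\neq k_b\quad\forall\,b\in R^a\}.
\]
Put $N_\mu=e^\mu\otimes M$ and
$N=\bigoplus_{\mu\in W\lambda}N_\mu\subset\mathcal{A}$. For $w\in W^a$ the
function $e^\mu\circ w^{-1}$ is a nonzero multiple of $e^{(Dw)\mu}$, so
$wN=N$.

For $b\in R^a$ let $K_b$ be the operator on $N$ which multiplies $N_\mu$ by
$k_b/\mu(b^\vee)$. Then $1+K_b$ is invertible, because
$\mu(-b^\vee)\neq k_{-b}=k_b$. For $a\in F^a$ define $P_a$ on $N$ by
\begin{equation}\label{P}
P_a(e^\mu\otimes m)=(e^\mu\circ s_a)\otimes\rho(J_{s_a}^k(\mu))m,\qquad
J_{s_a}^k(\mu)=\frac{\mu(a^\vee)s_a+k_a}{\mu(a^\vee)-k_a}.
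\end{equation}
It maps $N_\mu$ to $N_{s_{Da}\mu}$, so $P_aK_b=K_{s_ab}P_a$. Since
$I_ae^\mu=(e^\mu-e^\mu\circ s_a)/\mu(a^\vee)$, we have
\[
Q_a(e^\mu\otimes m)=(e^\mu\circ s_a)\otimes
\Bigl(\rho(s_a)+\frac{k_a}{\mu(a^\vee)}\Bigr)m
-\frac{k_a}{\mu(a^\vee)}\,e^\mu\otimes m.
\]
As $1+K_a$ acts on $N_{s_{Da}\mu}$ by $1-k_a/\mu(a^\vee)$, this reads
\begin{equation}\label{QP}
Q_a=(1+K_a)P_a-K_a\qquad\text{on }N.
\end{equation}
In particular $Q(W^a)$ preserves $N$. The formula for $Q_a(e^\mu\otimes m)$
shows this whenever $\lambda$ vanishes on no co-root. Together with Theorem
\ref{spectral}, this proves Theorem \ref{introthm}{\bf (i)}, and with it
\cite[Thm.~1.1]{EOS2}.

\begin{prop}\label{cocycle}
The $J_{s_a}^k(\mu)$ and $J_\omega^k(\mu)=\omega$
\textup{(}$\omega\in\Omega$\textup{)} extend uniquely to elements
$J_w^k(\mu)\in\mathbb{C}[W^a]$ \textup{(}$w\in W^a$, $\mu\in W\lambda$\textup{)}
satisfying $J_{uw}^k(\mu)=J_u^k((Dw)\mu)J_w^k(\mu)$. The formula
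\begin{equation}\label{Pw}
P(w)(e^\mu\otimes m)=(e^\mu\circ w^{-1})\otimes\rho(J_w^k(\mu))m
\end{equation}
defines a representation of $W^a$ on $N$.
\end{prop}
\begin{proof}
We first show that the $P_a$ and the $\omega$ satisfy the relations {\bf (a)}.
From \eqref{P} we get $\omega P_a\omega^{-1}=P_{\omega a}$. We also get
$P_a^2=1$, because $(k_a-zs_a)(k_a+zs_a)=k_a^2-z^2$ for $z\in\mathbb{C}$.

Let $w=s_{a_1}\cdots s_{a_r}$ be either side of \eqref{braid}. Insert
\eqref{QP} in $Q(w)=Q_{a_1}\cdots Q_{a_r}$ and expand. Each term takes its
factors $P_{a_j}$ from a subword. If this subword has product $u$, the term
maps $N_\mu$ to $N_{(Du)\mu}$. For a proper subword $u\neq w$, and so
$(Du)\mu\neq(Dw)\mu$ by {\bf (c)} and {\bf (d)}. Hence the component
$N_\mu\to N_{(Dw)\mu}$ of $Q(w)$ is
\[
(1+K_{a_1})P_{a_1}\cdots(1+K_{a_r})P_{a_r}
=\Bigl(\prod_{j=1}^r(1+K_{b_j})\Bigr)P_{a_1}\cdots P_{a_r}.
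\]
The factor in large brackets is invertible, and by {\bf (b)} it is the same for
both words. So $P_{a_1}\cdots P_{a_r}$ is the same for both words.

Thus $s_a\mapsto P_a$, $\omega\mapsto\omega$ extends to a representation $P$.
Computing $P(w)$ along any word in the generators gives \eqref{Pw}, with
$J_w^k(\mu)$ the product that the cocycle rule prescribes for this word. Taking
$M=\mathbb{C}[W^a]$ and $m=1$ shows that this product does not depend on the
word.
\end{proof}

We write $J_y^k=J_{t_y}^k$ for $y\in Y$, and for $m\in M$ we put
\[
\psi_\lambda^m=\sum_{w\in W}e^{w\lambda}\otimes\rho(J_w^k(\lambda))m
=\sum_{w\in W}P(w)(e^\lambda\otimes m).
\]

\begin{thm}[Bethe ansatz equations]\label{BAEthm}
Let $\lambda\in C_k^{reg}$. The $Q(W)$-invariant elements of $N$ are the
$\psi_\lambda^m$ \textup{(}$m\in M$\textup{)}. The element $\psi_\lambda^m$ is
$Q(W^a)$-invariant, or equivalently the eigenfunction $T\psi_\lambda^m$ is
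$W^a$-invariant, if and only if
\begin{equation}\label{BAE}
\rho(J_y^k(\lambda))m=e^{\lambda(y)}m\qquad\forall\,y\in Y.
\end{equation}
\end{thm}
\begin{proof}
The two invariance conditions are equivalent by \eqref{equivariant} and the
injectivity of $T$. On $N$ we have $Q(\omega)=P(\omega)$ and, by \eqref{QP},
\[
Q_a-1=(1+K_a)(P_a-1)\qquad\forall\,a\in F^a.
\]
So $Q$ and $P$ have the same $W$-invariants and the same $W^a$-invariants in
$N$.

The group $P(W)$ permutes the summands $N_\mu$ simply transitively, hence its
invariants are the $\psi_\lambda^m$. The translations preserve each summand,
and
\[
P(t_y)\psi_\lambda^m=\sum_{w\in W}P(w)P(t_{w^{-1}y})(e^\lambda\otimes m).
\]
So they all fix $\psi_\lambda^m$ if and only if they all fix
$e^\lambda\otimes m$. This is \eqref{BAE}, since \eqref{Pw} gives
$P(t_y)(e^\lambda\otimes m)=
e^{-\lambda(y)}e^\lambda\otimes\rho(J_y^k(\lambda))m$.
\end{proof}

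This is \cite[Prop.~5.6 and Thm.~5.10]{EOS2}. For $R$ of type $A_{n-1}$ and
$Y=\mathbb{Z}^n$ it is Theorem \ref{introthm}{\bf (ii)}.

\section{Relation to the trigonometric Cherednik algebra}\label{Cher}

Let $A(k)$ be the algebra generated by $S(V_{\mathbb{C}})$ and
$\mathbb{C}[W^a]$, subject to
\[
v\cdot s_a=s_a\cdot s_{Da}(v)-k_aDa(v),\qquad
\omega\cdot v=(D\omega)(v)\cdot\omega
\]
for $v\in V$, $a\in F^a$ and $\omega\in\Omega$. By Lemma
\ref{onewall}{\bf (ii)} and Proposition \ref{rep}, it acts on $\mathcal{A}$
through $v\mapsto\partial_v$ and $w\mapsto Q(w)$. This is
\cite[Thm.~4.11]{EOS2}.

For $M=\mathbb{C}[W^a]$ and finitely many $p_u\in S(V_{\mathbb{C}})$
($u\in W^a$) we have
\begin{equation}\label{indep}
\sum_up_u(\partial)Q(u)=0\quad\Longrightarrow\quad p_u=0\quad\forall\,u.
\end{equation}
Indeed, if $u$ has maximal length with $p_u\neq0$, then the coefficient of $u$
in the image of $h\otimes1$ is $p_u(\partial)(h\circ u^{-1})$, which is nonzero
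for some $h\in C^\omega(V)$. The relations show that the products $p\cdot u$
span $A(k)$. Hence $A(k)\simeq S(V_{\mathbb{C}})\otimes\mathbb{C}[W^a]$ as a
vector space, and $A(k)$ is the algebra of \cite[Def.~4.1]{EOS2}.

Let $\mathcal{B}$ be the space of functions on the union of the chambers which
agree on each chamber with an element of $\mathcal{A}$. The Dunkl type
operators of \cite{EOS2} act on $\mathcal{B}$ by
\[
(\mathcal{D}_vf)(x)=(\partial_vf)(x)
-\sum_{c>0,\ c(x)<0}k_c\,Dc(v)\,(s_cf)(x).
\]

\begin{cor}\cite[Thm.~4.5, Cor.~4.7, Prop.~4.15]{EOS2}
The algebra $A(k)$ acts on $\mathcal{B}$ through $v\mapsto\mathcal{D}_v$ and
$w\mapsto w$. Each $p\in S(V_{\mathbb{C}})^W$ acts as $p(\partial)$, and
$T:\mathcal{A}\to\mathcal{B}$ is $A(k)$-linear.
\end{cor}
\begin{proof}
Write $w\in W^a$ as a reduced word followed by an element of $\Omega$. Formula
\eqref{word}, with $c=-w^{-1}b_j$, becomes
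\[
Q(w)\partial_v=\partial_{(Dw)v}Q(w)-\sum_{c>0,\ wc<0}k_c\,Dc(v)\,Q(ws_c).
\]
By \eqref{T} and \eqref{equivariant} this says that
$T\partial_v=\mathcal{D}_vT$ on $w^{-1}C_+$.

Write any one of the defining relations of $A(k)$ on $\mathcal{B}$, or the
identity $p(\mathcal{D})=p(\partial)$, in the form $X=0$. By the above,
\eqref{equivariant} and Lemma \ref{onewall}{\bf (iii)}, we have $XT=0$ for
every $M$. Fix $w\in W^a$. On $C_+$ the operator $wX$ is a finite sum
$\sum_up_u(\partial)u$, with the $p_u$ independent of $M$. From $wXT=0$ we get
$\sum_up_u(\partial)Q(u)=0$, so all $p_u$ vanish by \eqref{indep}. Thus $Xf=0$
on $w^{-1}C_+$ for all $f\in\mathcal{B}$ and all $w$.
\end{proof}

\end{document}
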